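# Bounding the Prefactor of the Hopping Conductivity of La$_{2-x}$Sr$_x$CuO$_4$ and Other Impurity Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hopping conductivity of lightly doped La$_{2-x}$Sr$_x$CuO$_4$ has been modelled as a power of the temperature multiplying $e^{-\xi_c}$, where $\xi_c$ is the percolation threshold of the Miller–Abrahams network. The best rigorous result, $\ln\sigma=-\xi_c+o(\xi_c)$ as $T\to0$, is too coarse to give such a prefactor a meaning. We prove that $\ln\sigma=-\xi_c+O(\ln\xi_c)$ in every dimension $d\ge2$, for both chiral and $s$-wave impurity states. The estimate holds with a single constant through the impurity-band, Mott and Coulomb-gap regimes and the crossovers between them. No scaling hypothesis is used.

## I. Introduction:

At low temperatures, lightly doped La$_{2-x}$Sr$_x$CuO$_4$ conducts by the hopping of holes between Sr impurities. Lai and Gooding [1] described this process with a Miller–Abrahams network [2] built on chiral impurity states. In each of three temperature regimes, and in two and three dimensions, they wrote the conductivity as a power of $T$ times an exponential.

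Such formulae come from the percolation estimate [3], which replaces the whole network by its critical bond. They are meaningful only if the error of this replacement is itself at most a power. Scaling theory predicts that it is [3,4], but it assumes that the correlation length diverges as a power law. Rigorous work first gave bounds of Mott's form with unequal constants in the exponent [5]. Faggionato [6] then obtained the exact constant as $T\to0$, for densities of states that are pure powers near the Fermi level. To our knowledge this is the strongest result available. In two dimensions it still permits a "prefactor" such as $\exp(\pm T^{-1/4})$.

Here we prove that the error is at most a power of $\xi_c$, uniformly over the three regimes. The main step is a power-law bound on the correlation length on both sides of the threshold.

Our starting point is Feng's recent proof of polynomial one-arm decay for critical bond percolation on $\mathbb Z^d$ [7], which builds on Ref. [8]. (Feng reports a similar, independent result by Demin, which we have not seen.) From Ref. [7] we take three ideas: comparing a cluster with fixed paths by means of a random path, working at a scale where the one-arm probability is nearly constant, and using a second moment along a path. Feng's comparison concerns independent bonds, whereas hopping disorder resides on sites with unboundedly many potential neighbours. We prove a comparison for this setting by an entropy argument, and then amplify it from scale to scale.

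## II. Modelling of the Hopping Transport:

### A. Approximations of the Model

We measure lengths in units of $a/2$, where $a$ is the decay length of the impurity state. Energies are measured from the Fermi level in units of $k_BT$. The impurities $(x_i,E_i)$ form a Poisson process of intensity $d^dx\,\mu(dE)$. Define

$$\xi_{ij}=|x_i-x_j|+\tfrac12\big(|E_i|+|E_j|+|E_i-E_j|\big).\tag{1}$$

The threshold $\xi_c$ is the infimum of those $\xi$ for which the bonds with $\xi_{ij}\le\xi$ percolate.

We make two assumptions. First, the integrated density of states $n(E)=\mu([-E,E])$ is positive and finite, and

$$n(2E)\le D\,n(E)\qquad(E>0).\tag{2}$$

Second, with $\Lambda_{ij}=2+\xi_c+\xi_{ij}$, the bond conductances obey

$$\min(1,|x_i-x_j|)^{\beta}\,\Lambda_{ij}^{-\beta}\ \le\ \frac{G_{ij}}{G_0}\,e^{\xi_{ij}}\ \le\ \Lambda_{ij}^{\beta}.\tag{3}$$

This includes the $s$-wave factor $r_{ij}^{2d-4}$ and the chiral factor $r_{ij}^{2d}$ of Ref. [1].

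Consider the prism $\mathbb R\times[0,H]^{d-1}$, whose parts with first coordinate below $0$ and above $H$ are the electrodes. Keep the bonds that have at least one end between the electrodes. The conductivity $\sigma$ is the limit of $H^{2-d}$ times the mean conductance. Our bounds apply to both the lower and the upper limit, so we do not need the existence of the limit, which is studied in Ref. [9].

### B. Conductivity in the Different Temperature Regimes

**Theorem.** *Let $d\ge2$. There are constants $C$ and $\xi_0$, depending only on $d$, $D$ and $\beta$, such that whenever $\xi_c\ge\xi_0$,*

$$\xi_c^{-C}\,e^{-\xi_c}\ \le\ \sigma/G_0\ \le\ \xi_c^{\,C}\,e^{-\xi_c}.\tag{4}$$

The order $\ln\xi_c$ of the error in $\ln\sigma$ is optimal for the class (3), since multiplying every bond by $\xi_c$ only increases $\beta$ by one.

Table I lists the familiar values of $\xi_c$ [3]. The last two follow by rescaling $x$ and $E$ in Eq. (1).

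*Table I. Special cases of Eq. (4). Here $r_c$ is the percolation distance of the positions alone. Physical units are restored.*

| Regime | Density of states | $D$ | $\xi_c$ |
|---|---|---|---|
| Impurity band | flat, half-width $E_b$ | $2$ | between $2r_c/a$ and $2r_c/a+2E_b/k_BT$ |
| Mott | constant | $2$ | $(T_d/T)^{1/(d+1)}$ |
| Coulomb gap | $\propto\lvert E\rvert^{d-1}$ | $2^d$ | $(T_{ES}/T)^{1/2}$ |

### C. Crossovers

Take the density of states $g_0\min(1,|E/E_g|^{d-1})$ for $|E|\le E_b$. For $E_g\ll E_b$, a dilute band of this form passes through all three regimes on cooling. It satisfies Eq. (2) with $D=2^d$ for all $g_0$, $E_g$, $E_b$, $a$ and $T$. Thus Eq. (4) holds through both crossovers with the same constant.

## III. Comparison of a Cluster with Fixed Paths

Consider a finite graph whose sites are open independently with probabilities $p_v\le1/2$. Write $X\leftrightarrow Y$ if a path of open sites joins $X$ to $Y$. Let $N(X)$ be $X$ together with its neighbours.

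**Lemma 1.** *Suppose that $\sum_{w\sim v}p_w\le M$ for every $v$, where $M\ge1$. Let $S,A,Z$ be sets of sites such that every fixed path $\gamma$ from $S$ to $A$ satisfies $P(Z\not\leftrightarrow S\cup N(\gamma))\le\eta$. Then*

$$P(S\leftrightarrow A,\ S\not\leftrightarrow Z)\le\eta^{c},\tag{5}$$

*where $c=1/(4K^2)$ and $K=3\cdot2^9e^{6M}$.*

### A. A Random Path

Add a "wire": a chain of permanently open sites, one attached to each site of $S$. Call the original sites *ordinary*. Let $x_0$ be an end of the wire and $\mathcal C$ its open cluster. Give every site an independent label, uniform on $[0,1]$.

When $S\leftrightarrow A$ we construct a path $\Gamma$ as follows. Given $x_0,\dots,x_i$, put $N_i=N(\{x_0,\dots,x_i\})$, with $N_{-1}=\{x_0\}$. Stop if $x_i\in A$. Otherwise consider the sites of $N_i\setminus N_{i-1}$ that begin an open path to $A$ whose later sites avoid $N_i$. Let $x_{i+1}$ be the one with the smallest label.

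Such a site exists. By induction there is an open path from $x_i$ to $A$ whose later sites avoid $N_{i-1}$, and its last site in $N_i$ qualifies.

Fix a possible outcome $\gamma=(x_0,\dots,x_l)$. A site of $N_i\setminus N_{i-1}$ that is not on $\gamma$ has *index* $i$. It is *early* if $i<l$ and its label is smaller than that of $x_{i+1}$. Let $W_i$ be the set of sites reached by open paths that start at an early site of index $i$ and afterwards avoid $N_i$. Then

$$\{\Gamma=\gamma\}=\{\gamma\text{ is open, and }W_i\cap A=\emptyset\text{ for all }i\}.\tag{6}$$

This event persists if we close sites off $\gamma$, or make early sites non-early. On this event,

$$W_i\text{ contains no site of }\gamma\text{ and no site of index}\ge i+2,\tag{7}$$

because $x_{i+2},\dots,x_l$ are open, lie outside $N_i$, and lead to $A$.

Call a site *tested* if it lies on $\gamma$, is early, or is for some $i$ a neighbour of $W_i$ outside $N_i$. Let $\mathcal D$ record all labels, the tested sites and their states. This information is obtained by growing the sets $W_i$, and it determines whether $\Gamma=\gamma$. Given $\mathcal D$, the untested sites retain their product law.

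### B. Two Entropy Estimates

Put $u=P(S\not\leftrightarrow Z\mid\Gamma=\gamma)$. It suffices to show that $u\le\eta^c$, and we may assume $u>0$. Let $Q$ be $P$ conditioned on $\{\Gamma=\gamma,\ S\not\leftrightarrow Z\}$.

Explore the clusters of $Z$ by querying, in a fixed order, the ordinary sites that lie in $Z$ or are adjacent to an open site already found. For a history $h$ with $Q(h)>0$, let $y$ be the next site queried, and set

$$\alpha(h)=Q\big(y\in N(\mathcal C)\mid h\big),\qquad \bar\alpha(h)=Q\big(y\in N(\mathcal C),\ y\text{ untested}\mid h\big).$$

Under $Q$, if $y\in N(\mathcal C)$ then $y$ is closed. If $y\notin N(\mathcal C)$, its state affects neither $\mathcal C$ nor $\Gamma$. Hence $Q(y\text{ open}\mid h)=p_y(1-\alpha(h))$.

For $p\le1/2$, the relative entropy of a coin of bias $p(1-\alpha)$ with respect to one of bias $p$ lies between $p\alpha^2/2$ and $2p\alpha^2$.

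The part $\gamma'$ of $\gamma$ after its last wire site is a path from $S$ to $A$. Under $Q$ the exploration never finds an open site in $S\cup N(\gamma')$. Under $P$ this outcome has probability at most $\eta$. The relative entropy of the two laws of the exploration is therefore at least $\ln(1/\eta)$, and the chain rule gives

$$\ln(1/\eta)\le2\sum_hQ(h)\,p_y\,\alpha(h)^2.\tag{8}$$

Next compare $Q(\cdot\mid\mathcal D)$ with $P(\cdot\mid\mathcal D)$. Their relative entropy is $-\ln P(S\not\leftrightarrow Z\mid\mathcal D)$. By Jensen's inequality its $Q$-average is at most $\ln(1/u)$.

Apply the chain rule to the same exploration, now given $\mathcal D$. A tested $y$ contributes nothing. An untested $y$ contributes at least $\frac12p_y\,Q(y\in N(\mathcal C)\mid h,\mathcal D)^2$. Averaging over $\mathcal D$ at fixed $h$, and using Jensen's inequality again, we obtain

$$\tfrac12\sum_hQ(h)\,p_y\,\bar\alpha(h)^2\le\ln(1/u).\tag{9}$$

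Equations (8) and (9) give $u\le\eta^c$ once we show that $\alpha(h)\le K\bar\alpha(h)$.

### C. A Local Modification

Take a configuration with $\Gamma=\gamma$, $S\not\leftrightarrow Z$, history $h$, and $y\in N(\mathcal C)$. We modify it in three steps, making all choices by a fixed rule.

1. If $y$ has a neighbour on $\gamma$ or on the wire, close all its ordinary neighbours in $\mathcal C\setminus\gamma$. Otherwise close all of them except the first one met by some open path from $\gamma$. Now $y$ is still in $N(\mathcal C)$, and it has at most one neighbour $w$ in $\mathcal C\setminus\gamma$.

2. If $w$ exists and now lies in some $W_i$, take the smallest such $i$. On a path witnessing $w\in W_i$, let $z$ be the last site adjacent to $\gamma$. By Eq. (7) its index is $i$ or $i+1$. Close all other ordinary sites with these two indices. The site $w$ remains joined to $\gamma$ through $z$.

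3. Consider $y$ and, if step 2 was used, all open sites of index $i$ or $i+1$. There are at most six such sites: $y$, $z$ and four wire sites. For each one having an index $j<l$, change its label from $t$ to $(1+t)/2$. Halve, once, the label of each corresponding $x_{j+1}$. None of these sites is now early, and at most nine labels have changed.

Only sites of $\mathcal C\setminus\gamma$ were closed, and none of them was queried in $h$. Thus $h$ and $S\not\leftrightarrow Z$ are preserved, and so is $\Gamma=\gamma$ by Eq. (6).

The site $y$ is now untested. To see this we need only check that, after step 2, $w$ lies in no $W_j$. The sets $W_i$ and $W_{i+1}$ are empty, and $j<i$ is excluded by minimality. If $w\in W_j$ with $j\ge i+2$, reversing the witnessing path would have placed a site of index $j$ in $W_i$ before step 2, contrary to Eq. (7).

It remains to count preimages. In the final configuration, follow all open paths from $w$, stopping each at its first site in $N(\gamma)$. The site $z$ is one of the stopping sites. None has index $\ge i+2$, since it would have belonged to $W_i$. So the largest index of a stopping site is $i$ or $i+1$.

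The final configuration therefore leaves three possibilities: step 2 was not used, or $i$ has one of two values. In each case the change of labels can be inverted, with Jacobian at most $2^9$. The sites that were closed are ordinary neighbours of $y$, $x_i$ or $x_{i+1}$. Summing over their possible former states costs at most $\prod(1-p_v)^{-1}\le e^{6M}$. Hence $\alpha\le K\bar\alpha$, which proves Lemma 1. ∎

## IV. Correlation Length near the Percolation Threshold

We work with a lattice model that has parameters $\ell\ge2$ and $M\ge1$.

- The sites are pairs $(x,\tau)$, with $x\in\mathbb Z^d$ and at most $\ell^M$ types $\tau$. They are open independently with probabilities $p_\tau\le1/2$.
- Adjacency is invariant under the symmetries of $\mathbb Z^d$. Adjacent sites are at most $\ell$ apart, and $\sum_{w\sim v}p_w\le M$.
- The *hub* $(x,0)$ is adjacent to all other sites at $x$, and $p_0\ge\ell^{-M}$.

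Let $B_r(z)$ be the set of sites within Euclidean distance $r$ of $z\in\mathbb R^d$, and put $\theta=1-1/(4d^2)$. Call $z$ *$r$-good* if both of the following hold.

- **(G1)** $B_{11r}(z)$ contains an open path of diameter greater than $4r$ that meets $B_r(z)$.
- **(G2)** Every site of $B_r(z)$ that is joined to the outside of $B_{2r}(z)$ is joined to $B_{\theta r}(z)$ inside $B_{3r}(z)$.

**Proposition.** *Given $d$, $M$ and $\varepsilon_0>0$, there are $\kappa$ and $C$, independent of $\ell$, such that at least one of the following holds.*

*(a) After all $p_\tau$ are multiplied by $1-1/\ell$, the probability that some cluster meeting $B_\ell(z)$ has diameter above $t$ is at most $C\exp(-t/\ell^\kappa)$, for all $z$ and $t$.*

*(b) For some $r\in[\ell,\ell^\kappa]$, every $z$ is $r$-good with probability at least $1-\varepsilon_0$.*

Two quantities enter the proof. Let $\pi(m)$ be the probability that a given hub is joined to sup-distance at least $m$. Let

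$$\psi(r)=\sup P\big(N(X)\not\leftrightarrow B_{\theta r}(z)\text{ inside }B_{2r}(z)\big),$$

where the supremum is over all $z$ and all fixed connected sets $X$ of diameter at least $r$ that meet $B_r(z)$. Throughout, $L=\lceil\ell^{\kappa_0}\rceil$, where $\kappa_0$ is a large constant chosen last.

### A. An Initial Scale

**Lemma 2.** *For each $\varepsilon>0$ there is $b\in(0,1/4]$ with the following property. If $\kappa_0$ is large and $\pi(L)\ge L^{-b/2}$, then $\psi(r_0)\le\varepsilon$ for some $r_0\in[L^{1/2},d^{3/2}L]$.*

*Proof.* Let $R$ maximize $m^b\pi(m)$ over the integers $1\le m\le L$. Since $R^b\pi(R)\ge L^{b/2}$,

$$R\ge L^{1/2},\qquad\pi(R)\ge R^{-b},\qquad\pi(m)\le(R/m)^b\pi(R)\quad(m\le R).\tag{10}$$

Put $r_0=d^{3/2}R$ and $s=\lfloor R/(100dq)\rfloor$, where the integer $q$ is fixed below.

A *face* is one of the $f=d2^d$ images of $[R,R+\ell]\times[0,R+\ell]^{d-1}$ under the lattice symmetries fixing the origin. For a face $\Phi$, let $F_x$ be the event that the hub at $x$ is joined to $x+\Phi$ within sup-distance $R+\ell$ of $x$. Let $\mathcal F_x$ be the configuration within sup-distance $2s$ of $x$.

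Put $\zeta=1-(s/R)^b$. By Eq. (10), $\pi(s)-\pi(R)\le\zeta\pi(s)$. By Markov's inequality, with probability at least $\pi(s)/2$ the hub reaches distance $s$ and has conditional probability at most $2\zeta$, given $\mathcal F_x$, of not reaching distance $R$. Harris's inequality then shows that some face is missed with conditional probability at most $\zeta'=(2\zeta)^{1/f}$. By symmetry, for any prescribed face the $\mathcal F_x$-measurable event

$$J_x=\{\text{the hub at }x\text{ reaches distance }s,\ \ P(F_x^c\mid\mathcal F_x)\le\zeta'\}$$

has probability at least $\pi(s)/(2f)$.

Take $X$ as in the definition of $\psi(r_0)$, with a site at $u\in B_{r_0}(z)$. Put $m=\lceil1/\pi(s)\rceil$. By Eq. (10), $s/m\ge20\ell$ for large $\kappa_0$. Follow a path in $X$ from $u$ to distance $r_0/2$. For $0\le j<q$ and $1\le i\le m$, let $x_{ji}$ be its first position at sup-distance at least $10js+is/m$ from $u$. Set $Y_j=\sum_i\mathbf 1(J_{x_{ji}})$. These variables are independent.

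For $i\ne i'$, the connections from $x_{ji}$ and $x_{ji'}$ to distance $\lceil|i-i'|s/(4m)\rceil$ depend on disjoint sets of sites. Take $b$ so small that $(4R/s)^{2b}\le2$. Then Eq. (10) gives

$$\langle Y_j^2\rangle\le m\pi(s)+2\pi(s)^2\sum_{i\ne i'}\Big(\frac m{|i-i'|}\Big)^{1/2}\le9m^2\pi(s)^2 .$$

Hence $P(Y_j>0)\ge1/(36f^2)$. Also $P(J_x\setminus F_x)\le\zeta'\pi(s)$. The probability that no $F_{x_{ji}}$ occurs is therefore at most

$$\big(1-1/(36f^2)\big)^q+2q\zeta'.$$

We make this smaller than $\varepsilon$ by choosing first $q$ and then $b$.

It remains to choose the face. Measure $u$ from $z$. Take the face normal to the axis of the largest coordinate of $u$ in absolute value, with all signs opposite to those of $u$. Ignoring the margin $\ell$, its points $w$ satisfy

$$|u+w|^2\le|u|^2-2|u|R/\sqrt d+dR^2\le r_0^2(1-d^{-2}).$$

The margin and the offsets $x_{ji}-u$ add at most $\sqrt d\,(10qs+\ell)\le r_0/(4d^2)$ to this distance. Thus each $F_{x_{ji}}$ joins a hub in $N(X)$ to $B_{\theta r_0}(z)$ inside $B_{2r_0}(z)$. ∎

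### B. Amplification

Let $r>2\ell$, and let $X$ be a fixed connected set of diameter at least $r$ with a site at $u$. For $v\in\mathbb R^d$, consider the tube of radius $2r$ around the segment from $u$ to $u+v$. We claim that

$$P\big(N(X)\not\leftrightarrow B_r(u+v)\text{ inside the tube}\big)\le(4d^2|v|/r+2)\,\psi(r)^c.\tag{11}$$

Place centres $z_0=u,z_1,\dots$ along the segment, at spacing at most $(1-\theta)r$, so that $B_{\theta r}(z_j)\subset B_r(z_{j+1})$. Let $S$ be the part of $N(X)$ in the tube. It misses $B_{\theta r}(z_0)$ with probability at most $\psi(r)$.

For $j\ge1$, apply Lemma 1 in the tube with $A=B_r(z_j)$ and $Z=B_{\theta r}(z_j)$. If $\gamma$ joins $S$ to $A$, then $X\cup\gamma$ is connected, has diameter at least $r$, and meets $A$. So we may take $\eta=\psi(r)$. Summing over $j$ proves Eq. (11).

Now let $k$ be a multiple of $100$. Let $X$ have diameter at least $kr$ and a site at $u\in B_{kr}(z)$, and measure positions from $z$. Follow a path in $X$ from $u$ to its first position $u'$ at distance at least $kr/4$.

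Since $d\ge2$, we can choose $v$ with $|u+v|\le kr/4$ at distance at least $kr/4$ from the line spanned by $u'-u$. Because $|v|\le5kr/4$, there is a unit vector $\hat e\perp v$ with $\hat e\cdot(u'-u)\ge kr/20$. The path therefore contains $k/100$ positions $u_j$ whose $\hat e$-coordinates differ by more than $4r$.

The tubes from $u_j$ to $u_j+v$ are disjoint and lie in $B_{2kr}(z)$. Their final balls lie in $B_{\theta kr}(z)$. By independence and Eq. (11),

$$\psi(kr)\le\big(6d^2k\,\psi(r)^c\big)^{k/100}.\tag{12}$$

Choose $k=100\lceil4/c\rceil$, and then $\varepsilon\le1/e$ with $6d^2k\,\varepsilon^{c/2}\le1$. If $\psi(r)\le\varepsilon$, Eq. (12) gives $\psi(kr)\le\psi(r)^2$. This choice of $\varepsilon$ fixes $b$ in Lemma 2.

### C. The Two Alternatives

**Suppose that $\pi(L)\ge L^{-b/2}$.** Start from Lemma 2 and apply Eq. (12) $\lceil\log_2r_0\rceil$ times. We reach a scale $r\le k\,r_0^{1+\log_2k}$ at which $\psi(r)\le e^{-r_0}$.

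Apply Lemma 1 in $B_{3r}(z)$, with $S$ a single site of $B_r(z)$, $A$ the outside of $B_{2r}(z)$, and $Z=B_{\theta r}(z)$. Summing over $S$, we find that (G2) fails with probability at most $\ell^M(3r)^de^{-cr_0}$.

For (G1), take a fixed path $X$ that starts at distance between $8r$ and $9r$ from $z$ and stops on first moving a distance $r$. Such paths exist, since translates of an edge can be linked through hubs. Equation (11), for the tube ending at $z$, shows that (G1) fails with probability at most $(36d^2+2)e^{-cr_0}$. For large $\kappa_0$ this proves (b).

**Suppose that $\pi(L)<L^{-b/2}$.** We use the OSSS inequality in the manner of Ref. [10]. If a randomized algorithm decides an increasing event of probability $P$, and queries each site with probability at most $\delta$, then

$$P(1-P)\le2\delta\sum_vp_v\,P(v\text{ is pivotal}).$$

Let $\phi(t)$ be $\pi(L^2)$ computed with probabilities $tp_\tau$, for $t\le1$. Choose $m$ uniformly in $\{1,\dots,L^2\}$. Inside the box of radius $L^2+\ell$, explore the clusters meeting the shell $m\le\|x\|_\infty\le m+\ell$. This decides the event.

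A site is queried only if it lies within $L+\ell$ of the shell or has a neighbour joined to distance $L$. By Harris's inequality, the probability that some site at a given position is joined to distance $L$ is at most $\pi(L)/p_0$. Hence we may take

$$\delta=6/L+(3\ell)^d\ell^ML^{-b/2}\le L^{-b/4}.$$

Since $\phi\le1/2$, Russo's formula gives $(\ln\phi)'\ge L^{b/4}/4$. Therefore $\phi(1-1/\ell)\le\exp(-L^{b/4}/4\ell)$.

Tile space by cubes of side $L^2$, and call a cube bad if one of its sites is joined to sup-distance $L^2$. At $t=1-1/\ell$ this has probability at most $2\ell^ML^{2d}\phi(1-1/\ell)$, which is arbitrarily small for large $\kappa_0$. The range of dependence is a bounded number of cubes. A cluster of sup-diameter above $2L^2$ visits only bad cubes, so counting self-avoiding chains of cubes proves (a). ∎

## V. Derivation of the Conductivity

In this section constants depend only on $d$, $D$ and $\beta$, and $\xi_c$ is large.

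### A. Reduction to the Lattice

Impurities with $|E|\le\xi_c/8$, joined when closer than $\xi_c/4$, do not percolate, since their bonds have $\xi_{ij}\le\xi_c/2$. Those with $|E|\le2\xi_c$, joined when within $2\xi_c$, do percolate. The threshold density of overlapping spheres is positive and finite, so Eq. (2) gives

$$C^{-1}\xi_c^{-d}\le n(\xi_c)\le C\xi_c^{-d}.\tag{13}$$

Round positions to $\mathbb Z^d$ and energies to integers $\tau$. This changes $\xi_{ij}$ by at most $\sqrt d+1$. For $\ell\in[\xi_c/2,2\xi_c]$, keep the types with $|\tau|\le\ell$. Call two sites adjacent if Eq. (1) gives at most $\ell$, and call a site open if its cell contains an impurity.

By Eqs. (2) and (13), $\sum_\tau p_\tau\le C\ell^{-d}$, and $p_0\ge\ell^{-M}$ for a constant $M$. The assumptions of Sec. IV therefore hold. They continue to hold if every $p_\tau$ is divided by $1-1/\ell$.

Each cell has mean occupation $O(\ell^{-2})$. Multiplying all $p_\tau$ by $(1-1/\ell)^{\pm1}$ is therefore bracketed by multiplying $\mu$ by factors $1+O(1/\ell)$. The latter operation is a dilation of space, and it moves $\xi_c$ by $O(1)$. Hence there is a constant $C_0$ with two properties:

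- At $\ell=\xi_c+C_0$, the model with probabilities $(1-1/\ell)p_\tau$ percolates.
- At $\ell=\xi_c-C_0$, the model with probabilities $p_\tau/(1-1/\ell)$ does not.

We also need to know what (b) implies. Take the centres $z\in(1-\theta)r\mathbb Z^d$, and a nearest-neighbour chain $z_0,z_1,\dots$ of good centres. Inside $\bigcup_jB_{11r}(z_j)$, consider the cluster of the path given by (G1) at $z_0$. Its diameter exceeds $4r$, so if it meets $B_r(z_j)$ it also leaves $B_{2r}(z_j)$. By (G2) it then meets $B_{\theta r}(z_j)\subset B_r(z_{j+1})$. Thus an open path follows every chain of good centres.

The goodness of the centres has a bounded range of dependence. A field of this kind with density at least $1-2\varepsilon_0$, for small $\varepsilon_0(d)$, dominates independent site percolation that is supercritical in each coordinate plane [11]. In such a plane, a $2m\times m$ rectangle has on average at least a constant times $m$ disjoint long crossings [12]. We fix this $\varepsilon_0$. In particular, (b) implies percolation.

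### B. Lower Bound

Take $\ell=\xi_c+C_0$. Alternative (a) is excluded, so (b) holds.

We also reject a centre if its ball of radius $12r$ contains two impurities with $|E|\le2\ell$ that are closer than $r^{-2}$. This has probability $O(r^{-d})\le\varepsilon_0$. Summing over parallel planes, the electrodes are joined inside the prism by $Y$ disjoint chains of accepted centres, where $\langle Y\rangle\ge C^{-1}(H/r)^{d-1}$.

Choose one impurity in each open cell. Each chain gives a self-avoiding path of impurities between the electrodes, and each impurity lies on boundedly many of these paths. By Eq. (3), every bond used has conductance at least $G_*=G_0\,\xi_c^{-C}e^{-\xi_c}$.

Send a current $1/Y$ along each path. The dissipation is at most $C\ell^MH^d/(Y^2G_*)$. Thomson's principle and $\langle Y^2\rangle\ge\langle Y\rangle^2$ give

$$\sigma\ge C^{-1}\ell^{-M}r^{-2(d-1)}G_*.$$

Since $r\le\ell^\kappa$, this is the lower bound in Eq. (4).

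### C. Upper Bound

Take $\ell=\xi_c-C_0$, and apply the Proposition to the probabilities $p_\tau/(1-1/\ell)$. Alternative (b) is excluded, so the decay in (a) holds for the true probabilities.

Form the clusters of bonds with $\xi_{ij}\le\xi_-=\ell-\sqrt d-1$, and let $\Delta_i$ be the diameter of the cluster of $i$. It has an exponential tail on the scale $C\ell^\kappa$. This remains true when two prescribed impurities are inserted, since they merge only clusters that come within $\ell$ of them.

Let $\varphi$ rise linearly from $0$ to $1$ across the middle third of the sample, and be constant on either side. On a cluster of diameter below $H/3$, let the trial potential $V$ be the maximum of $\varphi$ over that cluster. Elsewhere put $V=\varphi$. This respects the electrodes.

A bond with $\xi_{ij}\le\xi_-$ dissipates nothing unless $\Delta_i\ge H/3$, so these bonds contribute nothing as $H\to\infty$. For the other bonds,

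$$|V_i-V_j|\le3(\xi_{ij}+\Delta_i+\Delta_j)/H.$$

Pairs with $\xi_{ij}\le m$ have density at most $Cm^dn(m)^2$. Dirichlet's principle and the Mecke formula for Poisson pairs give

$$\sigma\le CG_0\,\ell^{2\kappa}\sum_{m\ge\xi_-}m^{d+2+\beta}\,n(m)^2e^{-m}.$$

By Eqs. (2) and (13), $n(m)\le Cm^{\log_2D}$. The right side is therefore at most $G_0\,\xi_c^{C}e^{-\xi_c}$, and the Theorem is proved. ∎

## VI. Summary:

We have shown that the percolation estimate gives the conductivity of the Miller–Abrahams network to within a power of $\xi_c$. For the two-dimensional chiral model of La$_{2-x}$Sr$_x$CuO$_4$ in the Mott regime, this reads

$$\ln(\sigma/G_0)=-(T_2/T)^{1/3}+O\big(\ln(T_2/T)\big).$$

Every stretched-exponential correction is excluded. The same holds for $s$-wave states, in three dimensions, in the other two regimes, and through the crossovers. At fixed decay length and density of states, the symmetry of the impurity state changes $\ln\sigma$ by at most $O(\ln\xi_c)$.

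The result has three limitations. It bounds the power in the prefactor but does not determine it, so it neither confirms nor refutes the particular powers proposed in Ref. [1]. Its constants are far too large for use in fitting data. Finally, the Coulomb gap enters, as in Ref. [1], only through the single-particle density of states.
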